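\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mono}{Mono}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
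\DeclareMathOperator{\ev}{ev}

\begin{document}

\begin{abstract}
We construct a homotopy Kac--Moody group for every root datum of a Coxeter group over the $p$-adic integers, and show that the root datum determines it. These groups are amalgams of $p$-compact groups. Every finitely generated Coxeter group occurs, for infinitely many primes.

We then prove that the homology of the flag space has a Bruhat basis, and that its equivariant cohomology is the ring of Kostant and Kumar. The results hold in every rank and at every prime.
\end{abstract}

\title{Kac--Moody groups for $p$-adic Cartan matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{Two generalizations of a compact Lie group}

A \emph{$p$-compact group} is a loop space which behaves, at the prime $p$, like a compact Lie group \cite{DW1}. The connected ones are classified by root data over $\Zp$ with finite Weyl group \cite{AGMV,AG}. A \emph{Kac--Moody group} departs from a compact Lie group in another way: its root datum is defined over $\Z$, but its Weyl group may be infinite. The search for a common generalization, a theory of \emph{homotopy Kac--Moody groups}, is discussed in Grodal's survey \cite{Gro} and in \cite{Fol}. Its first two questions are whether a $p$-adic root datum with infinite Weyl group belongs to any group, and whether it belongs to only one. In this paper we answer both questions for amalgams of $p$-compact groups, and we compute the flag spaces of the resulting groups.

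Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\SC$ be the poset of subsets $I\subset S$ for which $W_I$ is finite. The unitary form $K$ of a Kac--Moody group with Weyl group $W$ contains a compact Lie group $K_I$ for each $I\in\SC$. Kitchloo proved that $BK$ is the homotopy colimit of the spaces $BK_I$, or equivalently that the building $\hocolim K/K_I$ is contractible \cite{Kit,BK}. We take this as our model. A homotopy Kac--Moody group will be a $p$-complete loop space $K$ with a coherent system of connected $p$-compact groups $X_I\to K$, such that the $X_I$ share a maximal torus $T$, the Weyl group of $X_I$ is $W_I$, and the building is acyclic modulo $p$. See Definition \ref{defn:KM}.

Such a group has a \emph{root datum}, consisting of the lattice $L=\pi_1T$ with its simple roots and coroots. Our first result (Theorem \ref{thm:class}) is that this gives a bijection
\[
\left\{\begin{array}{c}\text{homotopy Kac--Moody groups}\\ \text{of type }(W,S)\end{array}\right\}\Big/\simeq
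\quad\longleftrightarrow\quad
\left\{\begin{array}{c}\text{root data for }(W,S)\\ \text{over }\Zp\end{array}\right\}\Big/\cong .
\]
The Cartan matrix need not be symmetrizable, and $W$ need not act faithfully on $L$.

An amalgam can collapse, so the construction alone says little about $K$. For a Kac--Moody group one knows the flag variety beforehand from algebraic geometry, and one deduces that the building is contractible. Here there is no variety, and we must argue in the opposite direction. Our second result (Theorem \ref{thm:bruhat}) is that the $p$-adic homology of $K/T$ is free, with one basis element of degree $2\ell(w)$ for each $w\in W$, carried by a Bott--Samelson tower of $p$-complete $2$-spheres. It follows that the $T$-equivariant cohomology of $K/T$ is the ring which Kostant and Kumar \cite{KK} build from the nil Hecke algebra (Theorem \ref{thm:KK}).

\begin{remark}
Here is what was known. When $W$ is finite the classification is part of \cite{AGMV,AG}, on which we rely, and the non-crystallographic examples are due to Clark and Ewing \cite{CE}. In rank two the amalgam is a pushout, so there is no coherence problem. Such pushouts were studied by Aguad\'e, Broto, Kitchloo and Saumell \cite{ABKS}. Foley \cite{Fol} studies maps into homotopy colimits of $p$-compact groups, regarded as candidates for homotopy Kac--Moody groups, and Aguad\'e \cite{Agu} maps $p$-compact groups into ordinary Kac--Moody groups. If $p$ divides none of the orders $|W_I|$, existence is easy: as in \cite{CE}, one completes the Borel construction of $W$ acting on $BT$. That recipe fails at the other primes.
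\end{remark}

\begin{remark}
We classify $K$ together with its subgroups $X_I$, as one classifies groups with a chosen Tits system. We do not characterize these objects by properties of the space $BK$ alone. That part of the problem in \cite{Gro} is not settled here.
\end{remark}

\subsection{The new groups}

There are two sources of examples which are neither $p$-compact nor Kac--Moody.

The first is that $W$ may be infinite and non-crystallographic. A homotopy Kac--Moody group of type $(W,S)$ exists if and only if $p\equiv\pm1 \pmod{m_{st}}$ for every finite label $m_{st}\notin\{2,3,4,6\}$ (Corollary \ref{cor:primes}). Thus every Coxeter group of finite rank has a flag space at infinitely many primes. The Schubert calculus \cite{Hil,KK} and the Bott--Samelson bimodules \cite{Soe} of such a group are defined algebraically, and it has long been asked what geometry lies behind them (see for instance \cite[\S5.3]{dC}). Over $\Zp$ they are the cohomology rings of homogeneous spaces and of Bott--Samelson towers.

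The second is that a crystallographic $W$ may have many more Cartan matrices over $\Zp$ than over $\Z$. Each independent cycle in the Coxeter graph carries a parameter in $\Zp^\times$. In type $\tilde A_{n-1}$ this gives the deformed Cartan matrices of Elias \cite{Eli}, and hence a $p$-adic family of deformations of the affine flag variety, at every prime. See \S\ref{subsec:affine}.

\begin{remark}
The flag spaces are $p$-complete homotopy types, and the Bruhat decomposition which we prove is homological. We do not construct a stratification or a category of perverse sheaves.
\end{remark}

\subsection{Organization of the paper}

In \S\ref{sec:data} we collect the algebra of root data and nil Coxeter algebras. In \S\ref{sec:glue} we recall what we need about $p$-compact groups and prove the classification. In \S\ref{sec:flag} we compute the homology of the flag space. In \S\ref{sec:coh} we identify its cohomology ring and treat the affine example. One input to \S\ref{sec:flag}, the case of a finite Weyl group, is a reduction to classical results and is left to the appendix.

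We work in the $\infty$-category of spaces \cite{HTT}, so fibers and fiber products are homotopy fibers and homotopy fiber products. We write $B^2A$ for the Eilenberg--MacLane space $K(A,2)$, and $H^*$ for singular cohomology with coefficients in $\Zp$.

\section{Root data}
\label{sec:data}

\subsection{Definitions}

Call $I\subset S$ \emph{finitary} if $I\in\SC$.

\begin{defn}
A \emph{root datum} for $(W,S)$ is a free $\Zp$-module $L$ of finite rank, with elements $\al_s\in L^*$ and $\al_s^\vee\in L$ for $s\in S$, subject to two conditions. First, $\al_s(\al_s^\vee)=2$. Second, if $s$ acts by $v\mapsto v-\al_s(v)\al_s^\vee$, then $st$ has order exactly $m_{st}$ whenever $m_{st}$ is finite. An \emph{isomorphism} of root data is a $W$-equivariant isomorphism of lattices which preserves each line $\Zp\al_s^\vee$. The \emph{Cartan matrix} has entries $a_{st}=\al_s(\al_t^\vee)$.
\end{defn}

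\begin{claim}\label{claim:finite}
Let $I$ be finitary.
\begin{enumerate}
\item Over $\overline{\Q}_p$, the representation $L$ of $W_I$ is the sum of a trivial representation and of Galois conjugates of the geometric representations of the components of $I$. The $\al_s$ for $s\in I$ are linearly independent, and so are the $\al_s^\vee$.
\item The group $W_I$ acts faithfully. Its elements which fix a hyperplane are $1$ and the conjugates of elements of $I$. For $J\subset I$, the pointwise stabilizer of $L^{W_J}$ in $W_I$ is $W_J$.
\item If $w\in W_I$, $s,t\in I$ and $wsw^{-1}=t$, then $w\al_s\in\Zp^\times\al_t$ and $w\al_s^\vee\in\Zp^\times\al_t^\vee$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose $s\ne t$ and $m=m_{st}$ is finite. Then $L\otimes\Q$ is the direct sum of the fixed space of $\langle s,t\rangle$ and the span of $\al_s^\vee$ and $\al_t^\vee$. This span is a plane, since $s$ and $t$ act differently. On it $st$ has determinant $1$, trace $a_{st}a_{ts}-2$ and order $m$. Hence
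\begin{equation}\label{eq:cartan}
a_{st}a_{ts}=2+\zeta+\zeta^{-1}
\end{equation}
for a primitive $m$-th root of unity $\zeta$. If $m=2$ then $s=-t$ on the plane, so $a_{st}=a_{ts}=0$.

The Coxeter graph of $I$ is a forest, and each component has at most one label greater than $3$. So after rescaling the roots and coroots over $\overline{\Q}_p$, the Cartan matrix of each component becomes a Galois conjugate of the standard symmetric one. In particular it is invertible. This gives (1), and (2) follows from the same facts for the geometric representation. For (3), the lattice $\bigoplus_{r\in I}\Zp\al_r$ is stable under $W_I$, and $w\al_s$ and $\al_t$ are proportional primitive vectors in it. The same argument applies to coroots.
\end{proof}

By this claim, $L$, the group $W_I$ and the lines $\Zp w\al_s^\vee$ form a $\Zp$-root datum in the sense of \cite{AG}. We denote it by $D_I$.

\begin{claim}\label{claim:primes}
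There is a root datum for $(W,S)$ if and only if $p\equiv\pm1\pmod{m_{st}}$ for every finite $m_{st}\notin\{2,3,4,6\}$ with $s \ne t$.
\end{claim}

\begin{proof}
For $\zeta$ of order $m\ge2$, the number $\zeta+\zeta^{-1}$ lies in $\Zp$ exactly when the decomposition group of $p$ in $(\Z/m)^\times$ is contained in $\{\pm1\}$. This happens exactly when $m\in\{2,3,4,6\}$ or $p\equiv\pm1\pmod m$. So the condition is necessary, by \eqref{eq:cartan}. Conversely, let $L$ be free on the $\al_s^\vee$ and order $S$. For $s<t$ put $a_{st}=-1$ and $a_{ts}=-(2+\zeta+\zeta^{-1})$ if $2<m_{st}<\infty$. Put $a_{st}=a_{ts}=0$ if $m_{st}=2$, and choose both freely if $m_{st}=\infty$. For finite $m_{st}$ one has $a_{st}a_{ts}\neq4$, so the plane above has a fixed complement, and $st$ has order $m_{st}$.
\end{proof}

\subsection{The nil Coxeter algebra}
\label{subsec:nil}

Fix a root datum. Let $R=\mathrm{Sym}(L^*)$, with $L^*$ in degree $2$, and let $Q$ be its field of fractions. Let $Q_W=\bigoplus_{w\in W}Q\delta_w$ be the twisted group ring, in which $\delta_wf=w(f)\delta_w$. Put $\pa_s=\al_s^{-1}(1-\delta_s)$. If $s_1\cdots s_d$ is a reduced expression for $w$, and $\beta_k=s_1\cdots s_{k-1}\al_{s_k}$, then
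\begin{equation}\label{eq:leading}
\pa_{s_1}\cdots\pa_{s_d}=\pm(\beta_1\cdots\beta_d)^{-1}\delta_w+\sum_{\ell(v)<d}q_v\delta_v,\qquad q_v\in Q.
\end{equation}
The braid relations hold only up to scalars, as in \cite[\S5.5]{Eli}. We need to know that these scalars are units.

\begin{claim}\label{claim:braid}
One has $\pa_s^2=0$. If $m_{st}$ is finite, then $\pa_s\pa_t\pa_s\cdots=u_{st}\,\pa_t\pa_s\pa_t\cdots$ for some $u_{st}\in\Zp^\times$, with $m_{st}$ factors on each side.
\end{claim}

\begin{proof}
The first relation is immediate. The braid relation holds exactly in the geometric representation \cite[Chapter IV]{Hil}, so by Claim \ref{claim:finite}(1) it holds here up to a scalar. By \eqref{eq:leading} the scalar is, up to sign, a ratio of two products, each containing one root for every reflection in $\langle s,t\rangle$. This is a unit by Claim \ref{claim:finite}(3).
\end{proof}

Let $N\subset Q_W$ be the $\Zp$-algebra generated by the $\pa_s$. Choose a reduced expression for each $w$, and let $\pa_w$ be the corresponding product. By Tits' solution of the word problem, the relations of Claim \ref{claim:braid} make any other reduced product for $w$ a unit multiple of $\pa_w$, and make any nonreduced product zero. By \eqref{eq:leading} the $\pa_w$ form a $Q$-basis of $Q_W$. Hence they form a $\Zp$-basis of $N$, and these relations present $N$. We place $\pa_w$ in degree $2\ell(w)$, since it will act on homology.

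Let $N_I$ be the span of the $\pa_w$ for $w\in W_I$, and let $N_I^+$ be its part of positive degree. Write $D(w)$ for the right descent set of $w$, which is always finitary. Then $NN_I^+$ is spanned by the $\pa_w$ with $D(w)\cap I\neq\emptyset$. Define a functor on $\SC$ by
\[ P(I)=N/NN_I^+ . \]
We write $\colim_a$ for the $a$-th derived functor of the colimit over $\SC$. The next lemma is the usual combinatorial step in proving that a building is contractible; compare \cite[Chapter 8]{Dav}.

\begin{lemma}\label{lem:acyclic}
A constant functor with value $A$ has $\colim_0=A$, and $\colim_a=0$ for $a>0$. For $j>0$, the graded piece $P_j$ has $\colim_aP_j=0$ for all $a\ge0$.
\end{lemma}

\begin{proof}
The poset $\SC$ has a least element, so it is contractible. This gives the first statement. The functor $P$ is a direct sum over $w\in W$, where the summand for $w$ is $\Zp$ outside the upper set $U_w=\{I\in\SC : I\cap D(w)\ne\emptyset\}$, and is zero on $U_w$. The derived colimits of this summand are the homology groups of the pair $(|\SC|,|U_w|)$. If $w\neq1$, the inclusions $I\supset I\cap D(w)\subset D(w)$ contract $U_w$.
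\end{proof}

\section{Gluing $p$-compact groups}
\label{sec:glue}

\subsection{Background}

A space is \emph{$\Fp$-finite} if its total homology modulo $p$ is finite dimensional. A connected $p$-compact group $X$ is given by a simply connected $p$-complete space $BX$ whose loop space is $\Fp$-finite. We write $X/Y$ for the fiber of a map $BY\to BX$, and call the map a \emph{monomorphism} if $X/Y$ is $\Fp$-finite. We use the following results.

\begin{enumerate}
\item[(P1)] A map is a monomorphism if and only if it makes $H^*(BY;\Fp)$ a finite module over $H^*(BX;\Fp)$ \cite[\S9]{DW1}. So monomorphisms compose, and if $gh$ is a monomorphism then so is $h$.

\item[(P2)] A connected $p$-compact group has a maximal torus $i\colon BT=B^2L\to BX$, which gives $L$ the structure of a $\Zp$-root datum. Elements of its Weyl group are induced by self-maps of $BT$ over $BX$. Every $\Zp$-root datum with finite Weyl group occurs. Every isomorphism of root data is induced by an equivalence of classifying spaces, which is unique up to homotopy \cite{DW1}, \cite[Theorem 1.2]{AG}.

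\item[(P3)] Let $L'\subset L$ be a direct summand. The component of $i|_{B^2L'}$ in $\Map(B^2L',BX)$ is the classifying space of a connected $p$-compact group, the \emph{centralizer}. Evaluation at a point is a monomorphism from it to $BX$. It has maximal torus $BT$, and its root datum consists of those reflections of $X$ which fix $L'$ pointwise, with the same coroots \cite{DW1}, \cite[\S7]{DW2}, \cite[\S8]{AG}. In particular $\Map(BT,BX)_i\simeq BT$.

\item[(P4)] The restriction map $\Map(BX,BX)_{\mathrm{id}}\to\Map(BT,BX)_i$ is the inclusion of the center. That is, it is the $p$-completion of $B\breve Z\to B\breve T$, where $\breve T=L\otimes\Z/p^\infty$ and $\breve Z\subset\breve T$ is the common kernel of the roots \cite[Theorem 1.3 and \S7]{DW2}, \cite[\S8]{AG}.

\item[(P5)] Suppose that the Weyl group is one of the groups $W_I$ of \S\ref{sec:data}. Then $X/T$ is simply connected, and $H^*(X/T)$ is free of rank $|W_I|$ and lies in even degrees. The map $R=H^*(BT)\to H^*(X/T)$ identifies $H^*(X/T)\otimes\Q$ with the coinvariant algebra. For $p$ odd see \cite[\S9]{DW1} and \cite[Theorem 1.5]{AGMV}. For $p=2$ such an $X$ is the completion of a Lie group (see the appendix), and the statement is classical.
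\end{enumerate}

\subsection{The classification}

\begin{defn}\label{defn:KM}
A \emph{homotopy Kac--Moody group} of type $(W,S)$ is a functor $I\mapsto BX_I$ from $\SC$ to spaces, together with a map from its homotopy colimit to a simply connected $p$-complete space $BK$, satisfying three conditions. Write $BT=BX_\emptyset$ and $L=\pi_2BT$.
\begin{enumerate}
\item[(K1)] Each $X_I$ is a connected $p$-compact group with maximal torus $BT\to BX_I$, and the maps $BX_J\to BX_I$ are monomorphisms.
\item[(K2)] The Weyl group of $X_s=X_{\{s\}}$ has order two. Sending $s$ to its generator defines, for each $I \in \SC$, an isomorphism from $W_I$ onto the Weyl group of $X_I$ inside $GL(L)$.
\item[(K3)] The \emph{building} $\hocolim_{I\in\SC}K/X_I$ has the homology of a point modulo $p$.
\end{enumerate}
An equivalence is an equivalence of the whole diagram. The \emph{root datum} is $L$, with a root and coroot of $X_s$ for each $s$.
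\end{defn}

By \cite{Kit,BK}, the $p$-completion of a Kac--Moody group is an example.

\begin{thm}\label{thm:class}
For every prime $p$, passing to the root datum is a bijection from equivalence classes of homotopy Kac--Moody groups of type $(W,S)$ to isomorphism classes of root data for $(W,S)$.
\end{thm}

By (P2) the individual groups $X_I$ exist, and the difficulty is to glue them coherently. Problems of this kind are usually treated by the obstruction theory of centric diagrams \cite{DK}. We will see that, once the torus is held fixed, all the choices are made in rank one.

\subsection{Maps under the torus}

Fix a root datum, let $BT=B^2L$, and let $\CC$ be the $\infty$-category of spaces under $BT$. In this subsection $X$ and $Y$ denote objects of $\CC$ which are connected $p$-compact groups with maximal torus $BT$. Let $\Mono(Y,X)\subset\Map_\CC(Y,X)$ be the union of the components consisting of monomorphisms.

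\begin{lemma}\label{lem:same}
If $X$ and $Y$ both have Weyl group $W_I$, then every point of $\Mono(Y,X)$ is an equivalence.
\end{lemma}

\begin{proof}
In the fibration $Y/T\to X/T\to X/Y$ all three spaces are $\Fp$-finite and simply connected. So the top degree of $H^*(X/T;\Fp)$ is the sum of the other two top degrees. By (P5), the spaces $Y/T$ and $X/T$ have the same top degree. Hence $X/Y$ is acyclic modulo $p$, and $BY\to BX$ is a mod $p$ equivalence of $p$-complete spaces.
\end{proof}

Fix $J\in\SC$ and put $BZ=B^2(L^{W_J})$. For an object $U$ of $\CC$, let $CU$ be the component of $\Map(BZ,U)$ containing $BZ\to BT\to U$. Evaluation $C(BT)\to BT$ is an equivalence. So $C$ is an endofunctor of $\CC$, with a natural transformation $\ev\colon C\to\mathrm{id}$.

\begin{lemma}\label{lem:levi}
Suppose that $J\subset I$, and that $Y$ and $X$ have Weyl groups $W_J$ and $W_I$. Then $CX$ has Weyl group $W_J$, and composition with $\ev_X$ is an equivalence $\Mono(Y,CX)\to\Mono(Y,X)$.
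\end{lemma}

\begin{proof}
The first statement follows from (P3) and Claim \ref{claim:finite}(2). By Lemma \ref{lem:same}, $\ev_Y$ and $\ev_{CX}$ are equivalences. Naturality gives $\ev_X\circ C(\ev_X)\simeq\ev_X\circ\ev_{CX}$. So $C(\ev_X)$ is a monomorphism by (P1), and it too is an equivalence.

Define $\Map_\CC(Y,X)\to\Map_\CC(Y,CX)$ by $g\mapsto C(g)\circ\ev_Y^{-1}$. Following this by composition with $\ev_X$ gives the identity, by naturality. The composite in the other order is $h\mapsto C(\ev_X)\circ\ev_{CX}^{-1}\circ h$, which is an equivalence. So both maps are equivalences. By (P1), $h$ is a monomorphism if and only if $\ev_X\circ h$ is.
\end{proof}

Say that $X$ has \emph{type $I$} if its root datum, as a structure on $L$, equals $D_I$. By (P2), objects of type $I$ exist, and any two are equivalent in $\CC$.

\begin{prop}\label{prop:rigid}
Let $J\subset I$, and let $Y$ and $X$ have types $J$ and $I$.
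\begin{enumerate}
\item The space $\Mono(Y,X)$ is nonempty. Composition with any of its points is an equivalence $\Aut_\CC(Y)\to\Mono(Y,X)$.
\item The space $\Aut_\CC(X)$ is connected and aspherical, with fundamental group $\Zp^I$.
\item The map $\pi_1\Aut_\CC(X)\to\pi_1\Mono(Y,X)\cong\pi_1\Aut_\CC(Y)$ is the projection $\Zp^I\to\Zp^J$.
\end{enumerate}
\end{prop}

\begin{proof}
By (P3), $CX$ has type $J$, so it is equivalent to $Y$. Now (1) follows from Lemmas \ref{lem:same} and \ref{lem:levi}.

By the uniqueness in (P2), a self-equivalence $g$ of $BX$ with $gi\simeq i$ is homotopic to the identity. So $\Aut_\CC(X)$ is the fiber of the map in (P4). Every root of $D_I$ is a $\Zp$-linear combination of the $\al_s$ for $s\in I$, and these are linearly independent. Hence
\[ 0\to\breve Z\to\breve T\xrightarrow{(\al_s)}(\Z/p^\infty)^I\to0 \]
is exact. Taking classifying spaces and completing, we find that $\Aut_\CC(X)$ is the loop space of $B^2(\Zp^I)$. This proves (2). It also shows that the connecting map
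\[ L=\pi_2\Map(BT,BX)_i\to\pi_1\Aut_\CC(X)=\Zp^I \]
is $v\mapsto(\al_s(v))_{s\in I}$.

There is likewise a connecting map from $L$ to $\pi_1\Mono(Y,X)$, and both arrows in (3) commute with the connecting maps. So the map in (3) agrees with the projection on the image of $L$. This image has finite index in $\Zp^I$, and $\Zp^J$ has no torsion, so (3) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}

\begin{prop}\label{prop:moduli}
Consider functors $\SC\to\CC$ which send each $I$ to an object of type $I$, and each inclusion to a monomorphism. The space of such functors is equivalent to $B^2(\Zp^S)$. In particular it is nonempty and connected.
\end{prop}

\begin{proof}
Let $\EC\subset\SC\times\CC$ be the subcategory whose objects are the pairs $(I,X)$ with $X$ of type $I$, and whose morphisms are the monomorphisms over inclusions. We want the space of sections of $\EC\to\SC$.

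By Proposition \ref{prop:rigid}(1), an inclusion $J\subset I$ has a lift $f\colon Y\to X$ with any prescribed target. Suppose $Y'$ has type $J'\subset J$. Then composition with $f$ is an equivalence $\Mono(Y',Y)\to\Mono(Y',X)$, because a point of the source identifies both sides with $\Aut_\CC(Y')$. So every morphism of $\EC$ is cartesian, and $\EC\to\SC$ is a right fibration. It is classified by a functor $\MC$ from $\SC^{\mathrm{op}}$ to spaces, and its space of sections is $\lim\MC$ \cite[\S3.3.3]{HTT}.

The fiber $\MC(I)$ is $B\Aut_\CC(X)$ for any $X$ of type $I$, so it is $B^2(\Zp^I)$. By Proposition \ref{prop:rigid}(3), the restriction map
\[ \MC(I)\to\prod_{s\in I}\MC(\{s\}) \]
is an equivalence. This says that $\MC$ is the right Kan extension of its restriction to the discrete set of singletons. Therefore $\lim\MC\simeq\prod_{s\in S}\MC(\{s\})\simeq B^2(\Zp^S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
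Take a functor satisfying (K1) and (K2), and put $B=\hocolim BX_I$. This space is simply connected, since each $BX_I$ is and $\SC$ is contractible. Homotopy colimits commute with base change, so the building is the fiber of $B\to BK$. A map of simply connected spaces has acyclic fiber modulo $p$ exactly when it is a mod $p$ equivalence. Thus (K3) says that $BK$ is the $p$-completion of $B$. It remains to classify the functors.

Given a root datum, Proposition \ref{prop:moduli} supplies a functor satisfying (K1) and (K2) with that root datum. Conversely, take any such functor, and view it in $\CC$. For $s\in I$, Lemmas \ref{lem:same} and \ref{lem:levi} identify $X_s$ with a centralizer in $X_I$. By (P3), the coroot line of $s$ in $X_I$ is $\Zp\al_s^\vee$. Every reflection of $W_I$ is conjugate to some $s \in I$, so $X_I$ has type $I$. The functor is therefore a point of the connected space in Proposition \ref{prop:moduli}, and its root datum determines it up to equivalence.
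\end{proof}

Combining this with Claim \ref{claim:primes} and Dirichlet's theorem, we obtain the following.

\begin{cor}\label{cor:primes}
A homotopy Kac--Moody group of type $(W,S)$ exists if and only if $p$ satisfies the congruences of Claim \ref{claim:primes}. For every $(W,S)$, infinitely many primes do so.
\end{cor}

\section{The flag space}
\label{sec:flag}

Fix a homotopy Kac--Moody group $K$. A space has \emph{finite type} if its homology modulo $p$ is finite dimensional in each degree. For such a space put $H_*(Y)=\lim_kH_*(Y;\Z/p^k)$. This is a finitely generated $\Zp$-module in each degree, and it obeys the usual universal coefficient theorems. Inverse limits of finite groups are exact, so the Serre spectral sequence and the spectral sequence of a homotopy colimit over $\SC$ both exist for $H_*$.

The spaces $BX_I$ have finite type and $\SC$ is finite, so $BK$ has finite type. As $BK$ is simply connected, the spaces $K/X_I$ are connected and have finite type.

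\subsection{Demazure operators}

For a space $Y$ over $BX_I$ and a subset $J\subset I$, put $Y_J=Y\times_{BX_I}BX_J$. Then $R$ acts on $H^*(Y_\emptyset)$ through the projection to $BT$. For $s\in I$, the map $\pi_s\colon Y_\emptyset\to Y_s$ is pulled back from $BT\to BX_s$.

A root datum with Weyl group of order two is defined over $\Z$ (see the appendix). So $X_s$ is the completion of a compact Lie group of semisimple rank one, the fiber of $\pi_s$ is a completed $2$-sphere, and $\al_s$ is a unit multiple of a root of that Lie group. By the classical formula for integration over the fiber, we can orient $BT\to BX_s$ over $\Zp$ so that $\pi_s^*\pi_{s!}f=(f-sf)/\al_s$ for all $f\in R$.

This defines an operator $\pa_s=\pi_s^*\pi_{s!}$ on $H^*(Y_\emptyset)$. We also have a ring automorphism $s$ of $H^*(Y_\emptyset)$, from the self-map of $BT$ over $BX_s$ given by (P2). Both are natural in $Y$ and linear over $H^*(Y)$. Both are also defined with coefficients in $\Z/p^k$. Their relations can be checked on polynomials, by a form of the splitting principle; compare \cite{BE}.

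\begin{lemma}\label{lem:split}
Let $\theta$ be a sum of composites of the operators $\pa_s$ and $s$, for $s\in I$, and of multiplications by elements of $R$. If $\theta$ is zero on $R$, then it is zero on $H^*(Y_\emptyset)$ and on $H^*(Y_\emptyset;\Z/p^k)$, for every $Y$ over $BX_I$.
\end{lemma}

\begin{proof}
The hypothesis is the case $Y=BX_I$. Next take $Y=BT$. The base and fiber of $Y_\emptyset\to BT$ have free cohomology in even degrees, so $H^*(Y_\emptyset)$ has no torsion and surjects onto $H^*(X_I/T)$. By (P5) it is rationally generated over $H^*(Y)$ by classes pulled back from the first case. So $\theta$ vanishes on it.

If $Y\to BX_I$ factors through $BT$, then by the Leray--Hirsch theorem the cohomology of $Y_\emptyset$ is generated over that of $Y$ by classes pulled back from the second case. So $\theta$ vanishes again. For general $Y$, apply this to $Y'=Y_\emptyset$. The map $Y'_\emptyset=Y_\emptyset\times_YY_\emptyset\to Y_\emptyset$ induced by $Y'\to Y$ has a section, so it is injective on cohomology.
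\end{proof}

Now let $Y$ be a space over $BK$, and put $Y_I=Y\times_{BK}BX_I$. Each relation of $N$ or of $W$ involves only a finitary subset of $S$. So Lemma \ref{lem:split} gives actions of $N$ and $W$ on the cohomology of $Y_\emptyset$, with
\begin{equation}\label{eq:demazure}
\al_s\,\pa_s=1-s .
\end{equation}
Dually, $N$ acts on the right on homology, with $\pa_s$ raising degree by $2$. Taking $Y$ to be a point, we find that $H_*(K/T)$ is a right $N$-module. Define
\[ b_w=[\mathrm{pt}]\cdot\pa_w\in H_{2\ell(w)}(K/T). \]

These classes have the expected meaning. Let $s_1\cdots s_d$ be the chosen expression for $w$. Let $\Sigma_0\to K/T$ be a point, and let $\Sigma_k=\Sigma_{k-1}\times_{K/X_{s_k}}K/T$, mapping to $K/T$ by the second projection. The \emph{Bott--Samelson tower} $\Sigma_d$ is an iterated fibration of completed $2$-spheres. By naturality of the Gysin maps, its fundamental class maps to $b_w$.

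\subsection{The Bruhat basis}

\begin{thm}\label{thm:bruhat}
The classes $b_w$ for $w\in W$ form a basis of $H_*(K/T)$ over $\Zp$. For $I$ finitary, the images of those $b_w$ with $D(w)\cap I=\emptyset$ form a basis of $H_*(K/X_I)$.
\end{thm}

We need the corresponding fact for each $X_I$, which is proved in the appendix.

\begin{prop}\label{prop:finitecase}
For $I$ finitary, $H_*(X_I/T)$ is a free right $N_I$-module on the class of a point.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:bruhat}]
Put $M=H_*(K/T)$, and let $\phi\colon N\to M$ send $n$ to $[\mathrm{pt}]\cdot n$. Let $H(I)=H_*(K/X_I)$, a functor on $\SC$. By the Gysin sequence, $M\pa_s$ maps to zero in $H(\{s\})$. So $MN_I^+$ maps to zero in $H(I)$, and $\phi$ induces a map of functors $P\to H$. We show by induction on $j$ that $P_j\to H_j$ is an isomorphism. This is clear for $j=0$. Let $j>0$, and assume it in lower degrees. In particular, taking $I=\emptyset$, the map $\phi$ is an isomorphism in degrees below $j$.

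\emph{Step 1: the Serre spectral sequence.} Fix $I$. The fibration $X_I/T\to K/T\to K/X_I$ is pulled back from the simply connected space $BX_I$. By Proposition \ref{prop:finitecase} its spectral sequence has
\[ E^2_{a,b}=H_a(I)\otimes(N_I)_b . \]
The Gysin maps are natural for pairs of spaces over $BX_I$, so they respect the filtration by skeleta of the base. Hence $N_I$ acts on the spectral sequence, and on $E^2$ it acts through the second factor. We claim that $E^2_{a,b}=E^\infty_{a,b}$ whenever $a+b\le j$.

For $b<j$, the map $H_b(X_I/T)\to M_b$ is the inclusion $(N_I)_b\subset N_b$, which is split. So every class in $H^b(X_I/T;\Z/p^k)$ extends to $K/T$. By multiplicativity, all differentials leaving row $b$ vanish in the cohomology spectral sequence modulo $p^k$. Dually, all differentials entering row $b$ vanish in ours.

The map $H_j(X_I/T)\to M_j$ is injective too. Indeed its source is free, and the map $R\to H^*(X_I/T)$, which is rationally surjective by (P5), factors through $H^*(K/T)$. So no nonzero differential enters $E_{0,j}$. A differential which enters or leaves total degree at most $j$ has its target in a row $b<j$ or at $(0,j)$. This proves the claim.

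\emph{Step 2: the kernel of $M_j\to H_j(I)$.} By Step 1, this map is surjective. Its kernel has a filtration with quotients $H_a(I)\otimes(N_I)_b$, for $a+b=j$ and $b>0$. Each such quotient is spanned by the images of $H_a(I)\otimes(N_I)_{b-2}$ under the $\pa_s$ for $s\in I$. Working up the filtration, we see that the kernel is exactly $(MN_I^+)_j$.

In these quotients $a<j$, so $H_a(I)=P_a(I)$ is free on the minimal coset representatives of length $a/2$. Each element of $W$ is uniquely a minimal coset representative times an element of $W_I$, and lengths add. So $(MN_I^+)_j$ is free of the same rank as $(NN_I^+)_j$. As $\phi$ is surjective in degrees below $j$, it maps $(NN_I^+)_j$ onto $(MN_I^+)_j$, and hence isomorphically. We thus have a map of exact sequences
\[
\begin{array}{ccccccccc}
0&\to&(NN_I^+)_j&\to&N_j&\to&P_j(I)&\to&0\\
&&\downarrow{\scriptstyle\cong}&&\downarrow{\scriptstyle\phi_j}&&\downarrow\\
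0&\to&(MN_I^+)_j&\to&M_j&\to&H_j(I)&\to&0,
\end{array}
\]
natural in $I$. By the snake lemma, the kernel and cokernel of $P_j\to H_j$ are the \emph{constant} functors with values $\ker\phi_j$ and $\operatorname{coker}\phi_j$. Lemma \ref{lem:acyclic} now gives
\begin{equation}\label{eq:colims}
\colim_0H_j\cong\operatorname{coker}\phi_j,\qquad\colim_1H_j\cong\ker\phi_j .
\end{equation}

\emph{Step 3: the building.} There is a spectral sequence with $E^2_{a,b}=\colim_aH_b$, converging to the homology of the building. By induction and Lemma \ref{lem:acyclic}, the rows $b<j$ vanish except at $(0,0)$. So no nonzero differential enters or leaves $E_{0,j}$ or $E_{1,j}$. By (K3) both groups must be zero. By \eqref{eq:colims}, $\phi_j$ is an isomorphism, and by Step 2 so is $P_j\to H_j$.
\end{proof}

\begin{remark}
It matters that we work over $\Zp$ rather than $\Fp$. At a torsion prime of $X_I$, it is not clear in advance that $H_*(X_I/T;\Fp)$ injects into $H_*(K/T;\Fp)$. This is a consequence of the theorem.
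\end{remark}

The theorem has a converse, so the Bruhat basis could replace the building in the definition.

\begin{cor}
Given (K1) and (K2), condition (K3) holds if and only if the classes $b_w$ form a basis of $H_*(K/T;\Fp)$.
\end{cor}

\begin{proof}
One direction is Theorem \ref{thm:bruhat}. For the other, let $BK'$ be the completion of $\hocolim BX_I$, with its map to $BK$. The map $K'/T\to K/T$ sends $b_w$ to $b_w$, so it is a mod $p$ equivalence. These are the fibers of $BT$ over the simply connected spaces $BK'$ and $BK$. By Zeeman's comparison theorem, $BK'\to BK$ is a mod $p$ equivalence.
\end{proof}

\section{Cohomology}
\label{sec:coh}

\subsection{The ring of Kostant and Kumar}

Extend any function $\psi\colon W\to Q$ to a left $Q$-linear function on $Q_W$, with $\psi(\delta_w)=\psi(w)$. Following \cite{KK}, let $\Lambda$ be the set of functions such that $\psi(\pa_w)$ lies in $R$ for all $w$, and is zero for all but finitely many $w$. Functions are multiplied pointwise.

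The Borel construction of $T$ acting on $K/T$ is $BT\times_{BK}BT$. Write $H_T^*(K/T)$ for its cohomology, which is an $R$-algebra through the first factor. It is the case $Y=BT$ of the previous section, so it has actions of $W$ and $N$, and of $R$ through the second factor. Let $\epsilon\colon H_T^*(K/T)\to R$ be restriction to the diagonal.

\begin{thm}\label{thm:KK}
The formula $\psi_a(w)=\epsilon(wa)$ defines an isomorphism of $R$-algebras $a \mapsto \psi_a$ from $H_T^*(K/T)$ to $\Lambda$. Consequently $H^*(K/T)\cong\Zp\otimes_R\Lambda$.
\end{thm}

\begin{proof}
The map $a\mapsto\psi_a$ is a homomorphism of $R$-algebras, because $\epsilon$ and each $w$ are. From \eqref{eq:demazure} we get $w(\al_s)\psi_{\pa_sa}(w)=\psi_a(w)-\psi_a(ws)$. This says that $\psi_{\pa_sa}(\xi)=\psi_a(\xi\pa_s)$ for all $\xi\in Q_W$. Hence $\psi_a(\pa_v)=\epsilon(\pa_va)$. This lies in $R$, and for homogeneous $a$ it vanishes when $2\ell(v)>\deg a$. So $\psi_a\in\Lambda$.

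By Theorem \ref{thm:bruhat}, $H^*(K/T)$ is free and lies in even degrees. So $H_T^*(K/T)$ has a homogeneous $R$-basis $\{a_w\}$ which restricts to the basis of $H^*(K/T)$ dual to $\{b_w\}$. Then $\psi_{a_w}(\pa_v)$ is $1$ for $v=w$, and is zero for all other $v$ with $\ell(v)\ge\ell(w)$. On the other hand $\psi\mapsto(\psi(\pa_v))_v$ identifies $\Lambda$ with $\bigoplus_{v\in W}R$, since the $\pa_v$ are a $Q$-basis of $Q_W$. So the $\psi_{a_w}$ form a basis of $\Lambda$.
\end{proof}

\subsection{Bott--Samelson bimodules}

The Borel construction of the tower $\Sigma_d$ is
\[ BT\times_{BX_{s_1}}BT\times_{BX_{s_2}}\cdots\times_{BX_{s_d}}BT, \]
and its first and last factors give a map to $BT\times_{BK}BT$. Suppose that $p$ is odd. Then $\pa_s(\al_s/2)=1$, so the Leray--Hirsch theorem applies to $BT\to BX_s$, and $H^*(BX_s)=R^s$. Therefore
\[ H_T^*(\Sigma_d)\cong R\otimes_{R^{s_1}}R\otimes_{R^{s_2}}\cdots\otimes_{R^{s_d}}R . \]
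Up to a shift of grading, this is the Bott--Samelson bimodule of \cite{Soe}. As in the Kac--Moody case, it is a $\Lambda$-algebra by pullback from the flag space.

\subsection{Deformed affine flag varieties}
\label{subsec:affine}

Let $W$ have type $\tilde A_{n-1}$ with $n\geq3$, and let $q\in\Zp^\times$. Let $L$ have basis $e_1,\dots,e_n$, with dual basis $y_1,\dots,y_n$. Put
\[ \al_i=y_i-y_{i+1},\quad\al_i^\vee=e_i-e_{i+1}\quad(i<n),\qquad\al_n=y_n-qy_1,\quad\al_n^\vee=e_n-q^{-1}e_1 . \]
This is a root datum. Its Cartan matrix is that of \cite{Eli}, up to rescaling and a change of parameter. Let $K_q$ be the associated homotopy Kac--Moody group. By Theorem \ref{thm:bruhat}, the space $K_q/T$ has the Betti numbers of the affine flag variety of $SL_n$.

\begin{prop}
The homotopy Kac--Moody groups $K_q$ are pairwise inequivalent. If $q$ is not a root of unity, then the map $BT\to BK_q$ is not equivalent to the $p$-completed maximal torus of any Kac--Moody group, even after one forgets the subgroups $X_I$.
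\end{prop}

Here a Kac--Moody group is formed from the standard realization of a generalized Cartan matrix.

\begin{proof}
The product $a_{12}a_{23}\cdots a_{n1}=(-1)^nq$ is an invariant of the root datum. This gives the first statement.

By Theorem \ref{thm:KK}, $R^W$ is the equalizer of the two maps from $R$ to $H^*(BT\times_{BK}BT)$. So it depends only on the map $BT\to BK$. For $K_q$, the group $W$ permutes the $y_i$ and rescales them by powers of $q$ with product $1$, and all such rescalings occur. If $q$ has infinite order, then $R^W=\Zp[y_1\cdots y_n]$.

Suppose a Kac--Moody group had the same invariants. Its Weyl group acts faithfully and preserves $y_1\cdots y_n$, so it consists of monomial matrices and is virtually abelian. Its components are then finite or affine Coxeter groups \cite[Chapter 17]{Dav}, whose graphs are trees or simply laced cycles. So the generalized Cartan matrix is symmetrizable, and there is a nonzero invariant quadratic form. This is impossible, as $n\ge3$.
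\end{proof}

\appendix

\section{Finite Weyl groups}

Every $\Zp$-root datum with finite Weyl group is a product $D'\times D''$ of the following kind \cite[\S8]{AG}. The factor $D'$ is obtained by extension of scalars from the root datum of a compact connected Lie group $G$. The factor $D''$ is a product of root data whose reflection representations are irreducible and not defined over $\Q$.

Suppose that the Weyl group is $W_I$. Each $s\in I$ lies in one factor, so $I=I'\sqcup I''$. By Claim \ref{claim:finite}(1), the components of $I''$ have type $H_3$, $H_4$, or $I_2(m)$ with $m\notin\{2,3,4,6\}$. By Claim \ref{claim:primes}, the first two types require $p\equiv\pm1\pmod5$, and the last requires $p\equiv\pm1\pmod m$. In each case $p$ is prime to the order of the group, which is $120$, $14400$ or $2m$. So $p$ does not divide $|W_{I''}|$. In particular $D''$ is trivial if $p=2$ or $|I|=1$, which are the two facts used earlier.

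\begin{proof}[Proof of Proposition \ref{prop:finitecase}]
By (P5), both $N_I$ and $H_*(X_I/T)$ are free of rank $|W_I|$. So it suffices to show that the map between them is injective modulo $p$. Let $w_I$ be the longest element of $W_I$. Take a nonzero element of $N_I/p$, and let $\pa_w$ be a term of least length in it. Right multiplication by $\pa_{w^{-1}w_I}$ turns this element into a nonzero multiple of $\pa_{w_I}$. The kernel is a right ideal, so we need only show that $[\mathrm{pt}]\cdot\pa_{w_I}$ is nonzero modulo $p$.

By (P2), $BX_I\simeq BG^\wedge_p\times BX''$ under $BT=BT'\times BT''$. By Proposition \ref{prop:rigid}, a monomorphism to $X_I$ from an object of type $\{s\}$ is unique up to equivalence. So we may take $X_s$ to be the product of a rank one subgroup of one factor with the torus of the other. For $s \in I'$ we may take the completion of the usual Lie subgroup. Then $\pa_s$ acts on just one factor of the K\"unneth decomposition of $H_*(X_I/T)$, and we may treat the two factors separately.

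Consider $G$. The character of $W_{I'}$ on its lattice is rational. So by Claim \ref{claim:finite}(1), the Lie algebra of the maximal torus is the geometric representation plus a trivial one. Hence $I'$ is the set of simple reflections for some Weyl chamber. Our operators are unit multiples of the classical ones, and the class in question is a unit multiple of the fundamental class of the flag manifold \cite{BGG,Dem}.

Consider $X''$. Let $\mu$ be the product of the roots $\beta_k$ in \eqref{eq:leading} for $w_{I''}$. In the geometric representation, $\pa_{w_{I''}}$ is a scalar multiple of $\mu^{-1}\sum_{w\in W_{I''}}(-1)^{\ell(w)}\delta_w$ \cite[Chapter IV]{Hil}. By Claim \ref{claim:finite}(1) the same holds here, and by \eqref{eq:leading} the scalar is $\pm1$. So the class in question pairs with the image of $\mu$ to give $\pa_{w_{I''}}(\mu)=\pm|W_{I''}|$, which is a unit.
\end{proof}

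\end{document}
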